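\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\title[Nef anticanonical bundles and Ricci curvature]{On the metrics of Demailly-Peternell-Schneider: almost nonnegative Ricci curvature}
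\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with $-K_X$ nef. Demailly, Peternell and Schneider observed that every K\"ahler class contains metrics with $\Ric\geq-\epsilon$, but their construction gives no bound on the diameter. We prove that $\epsilon\diam^2$ can be made arbitrarily small if $X$ is a threefold, and more generally if the rationally connected fibre of $X$ has dimension at most three or is of Calabi-Yau type. For K\"ahler threefolds, nefness of $-K_X$ is therefore equivalent to Gromov's condition of almost nonnegative Ricci curvature within a K\"ahler class. The main step is a substitute for anticanonical abundance on rationally connected threefolds.
\end{abstract}

\maketitle

\section{Introduction}

By Yau's theorem \cite{Yau}, a compact K\"ahler manifold $X$ has a K\"ahler metric of nonnegative Ricci curvature exactly when $-K_X$ is Hermitian semipositive. Demailly-Peternell-Schneider \cite{DPS93} gave the analogue for nef bundles: $-K_X$ is nef exactly when a given K\"ahler class contains, for every $\epsilon>0$, a metric with
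\begin{equation}\label{eq:DPS}
 \Ric(\omega_\epsilon)\geq-\epsilon\,\omega_\epsilon .
\end{equation}
The second class of manifolds is strictly larger, even for surfaces \cite{DPS94,Koike,CFSTZ}. Its algebraic geometry is now well understood. The structure theorem is due to Cao-H\"oring \cite{CH} and Matsumura-Wang-Wu-Zhang \cite{MWWZ}, and Fu-Wang \cite{FW} recently treated the conjecture of Demailly-Peternell-Schneider on images of such manifolds.

The Riemannian meaning of nefness is less clear. In the sense of Gromov, a closed manifold has \emph{almost nonnegative Ricci curvature} if it carries metrics with $\diam^2\cdot\Ric\geq-\eta$ for every $\eta>0$. Condition \eqref{eq:DPS} normalizes the volume and not the diameter. For this reason, early work on the Albanese map assumed a growth condition on the diameters \cite{Paun01}, and the work on fundamental groups has to be localized to a ball \cite{DPS93,FGSW}. The diameter estimates of Fu-Guo-Song \cite{FGS}, Guo-Phong-Song-Sturm \cite{GPSS}, Guedj-Guenancia-Zeriahi \cite{GGZ} and Vu \cite{Vu} start from uniform bounds on the volume forms or on the potentials, which nefness does not supply.

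This paper shows that the two notions agree in dimension three, and for a large class of manifolds in every dimension. We say that a projective manifold $F$ is of \emph{Calabi-Yau type} if there is a $\Q$-divisor $\Delta\geq0$ with $(F,\Delta)$ log canonical and $K_F+\Delta\sim_\Q0$.

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold with $-K_X$ nef, and let $F$ be the fibre of its MRC fibration. Assume one of the following:
\begin{itemize}
\item $\dim F\leq3$,
\item $F$ is of Calabi-Yau type.
\end{itemize}
Then for every $\eta>0$, every K\"ahler class of $X$ contains a K\"ahler metric $\omega'$ with
\begin{equation}\label{eq:ANR}
 \diam(X,\omega')^2\,\Ric(\omega')\geq-\eta\,\omega'.
\end{equation}
If $-K_F$ is semiample, or if $\dim F\leq3$ and $F$ is not of Calabi-Yau type, then for all small $\epsilon$ the metrics in \eqref{eq:DPS} can be chosen with $\diam(X,\omega_\epsilon)^2\leq C\log(1/\epsilon)$.
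\end{theorem}

\begin{corollary}\label{cor:three}
Let $X$ be a compact K\"ahler threefold, or a compact K\"ahler fourfold which is not rationally connected. Fix a K\"ahler class on $X$. Then $-K_X$ is nef if and only if this class contains a metric satisfying \eqref{eq:ANR} for every $\eta>0$.
\end{corollary}

The difficulty is that abundance fails for $-K_F$, and that all pluri-anticanonical $\Q$-divisors may be worse than log canonical. Bauer-Peternell \cite{BP} and Xie \cite{XieI,XieII} studied the threefolds with $-K_F$ nef and not semiample. We prove a dichotomy for them which does not use a classification. A line bundle with smooth curvature form $\theta$ on a compact K\"ahler manifold $(Y,\omega)$ is said to have \emph{logarithmic depth} if for all small $\epsilon>0$ there is a $(\theta+\epsilon\omega)$-psh function $\psi$ with
\[
 -C\log(1/\epsilon)\leq\psi\leq0,
\]
where $C$ is independent of $\epsilon$.

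\begin{theorem}\label{thm:fibre}
Let $F$ be a rationally connected projective threefold with $-K_F$ nef, and let $G\subset\Aut(F)$ be a connected commutative algebraic subgroup. Then at least one of the following holds:
\begin{enumerate}
\item $F$ is of Calabi-Yau type,
\item $\mu^*(-K_F)$ has logarithmic depth, for some composition $\mu:F'\to F$ of blow-ups with smooth $G$-invariant centres.
\end{enumerate}
\end{theorem}

We expect \eqref{eq:ANR} to hold without any assumption on $F$, but we do not prove this. The remaining case is that of a fibre of dimension at least four which is not of Calabi-Yau type.

\subsection{Outline of the proof}
Let $\theta=\Ric(\omega)$. A smooth $(\theta+\epsilon\omega)$-psh function $\psi$ gives a solution of \eqref{eq:DPS} through the Aubin-Yau equation. We bound its squared diameter by the entropy of the normalized measure $e^{-\psi}\omega^n$, so it suffices to make this entropy $o(1/\epsilon)$ along a sequence. An interpolation argument reduces this to a polynomial bound in $1/\epsilon$ for the integral of $e^{-(1-\epsilon)\psi}$.

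To produce such functions we use sections which exist only on subvarieties, and only up to unitary monodromy. Their local holomorphic extensions almost agree on thin tubes, and can be glued with a small loss of positivity. This gives logarithmic depth.

If $-K_F$ is not semiample and $\dim F=3$, then $|-K_F|$ is composed with a pencil of surfaces. A logarithmic $2$-form on a general surface of the pencil yields a log canonical anticanonical divisor. If there is no such form, the base curve on that surface is a tree. We deduce that certain numerically trivial bundles on the base locus are unitary, first on its horizontal part and then inside the singular fibres. This provides the required sections.

Finally, $X$ is a flat $F$-bundle whose monodromy is virtually abelian, but in general not relatively compact. We pass from $F$ to $X$ by making the weights on $F$ almost invariant.

Section~\ref{sec:prelim} contains the diameter estimate and the gluing arguments. Section~\ref{sec:fibre} proves Theorem~\ref{thm:fibre}. Section~\ref{sec:proof} treats the monodromy and proves Theorem~\ref{thm:main}.

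\section{Preliminary lemmas}\label{sec:prelim}

We write $dd^c=i\partial\bar\partial$. A function $\psi$ is $\gamma$-psh if it is quasi-plurisubharmonic and $\gamma+dd^c\psi\geq0$. The constants $C,c>0$ may change from line to line, and are independent of the small parameters.

\subsection{Entropy and diameter}
In this subsection $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$, scaled so that $\int_X\omega^n=1$, and $\theta=\Ric(\omega)$. For a K\"ahler form $\omega_u=\omega+dd^cu$, put $T_j=\omega_u^j\wedge\omega^{n-1-j}$ and
\[
 I(u)=\int_Xu\,(\omega^n-\omega_u^n)=\sum_{j=0}^{n-1}\int_Xi\partial u\wedge\bar\partial u\wedge T_j .
\]
The first half of the next proof treats distance functions as elements of the Dinh-Sibony complex Sobolev space, an idea taken from \cite{Vu}.

\begin{lemma}\label{lem:diam}
There is $C=C(X,\omega)$ with the following property. If $\Ric(\omega_u)\geq-\epsilon\omega_u$ and $\epsilon(1+I(u))\leq1/C$, then $\diam(X,\omega_u)^2\leq C(1+I(u))$.
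\end{lemma}

\begin{proof}
Let $\rho$ be $1$-Lipschitz for $\omega_u$, with $\int\rho\,\omega^n=0$. Then $i\partial\rho\wedge\bar\partial\rho\leq\omega_u$ almost everywhere. Put $a_j=\int\rho^2\omega_u^j\wedge\omega^{n-j}$. The Poincar\'e inequality of $\omega$ gives $a_0\leq C\int\omega_u\wedge\omega^{n-1}=C$. By Stokes and Cauchy-Schwarz,
\[
 a_{j+1}-a_j=-2\int_X\rho\,i\partial\rho\wedge\bar\partial u\wedge T_j\leq2\sqrt{a_{j+1}I(u)} .
\]
Hence $\sqrt{a_{j+1}}\leq\sqrt{a_j}+2\sqrt{I(u)}$. So every $1$-Lipschitz function has variance at most $s^2:=C(1+I(u))$ with respect to $\omega_u^n$.

By hypothesis we may assume $s\sqrt\epsilon\leq1/(32n)$. Of two points realizing the diameter, one has a distance function $\rho$ whose mean $\bar\rho$ for $\omega_u^n$ is at least half of the diameter. Suppose $\bar\rho\geq(6+32n)s$. Let $A(r)\,dr$ be the push-forward of $\omega_u^n$ by $\rho$. By the Bishop-Gromov theorem, $A(r)/\sinh^{2n-1}(\sqrt\epsilon\,r)$ is nonincreasing. The logarithmic derivative of $\sinh(\sqrt\epsilon\,r)$ is at most $\sqrt\epsilon+1/r$, so
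\[
 A(r-4s)\geq e^{-1/2}A(r)\qquad\text{for }|r-\bar\rho|\leq2s .
\]
By Chebyshev's inequality the interval $|r-\bar\rho|\leq2s$ has mass at least $3/4$. The adjacent interval $[\bar\rho-6s,\bar\rho-2s]$ then has mass greater than $1/4$, which is absurd. Thus the diameter is at most $2(6+32n)s$.
\end{proof}

For a quasi-psh function $\psi$ with $e^{-\psi}\in L^p$ for some $p>1$, write
\[
 \Ent(\psi)=\int_Xf\log f\;\omega^n,\qquad f=\frac{e^{-\psi}}{\int_Xe^{-\psi}\omega^n}.
\]

\begin{lemma}\label{lem:entropy}
Assume that $-K_X$ is nef. There is $C=C(X,\omega)$ with the following property. Let $\psi$ be $(\theta+\epsilon\omega)$-psh, with $e^{-\psi}\in L^p$ for some $p>1$ and $\epsilon(1+\Ent(\psi))\leq1/C$. Then there is a K\"ahler metric $\omega_\epsilon\in[\omega]$ such that
\[
 \Ric(\omega_\epsilon)\geq-\epsilon\omega_\epsilon,\qquad\diam(X,\omega_\epsilon)^2\leq C(1+\Ent(\psi)).
\]
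\end{lemma}

\begin{proof}
The class of $\theta+\epsilon\omega$ is K\"ahler,ie so $\psi$ is a decreasing limit of smooth $(\theta+\epsilon\omega)$-psh functions \cite{BK}. Their entropies converge by dominated convergence. We may thus assume that $\psi$ is smooth and that $\nu=e^{-\psi}\omega^n$ has mass one. By the Aubin-Yau theorem \cite{Yau}, there is a K\"ahler form $\omega_u$ with $\omega_u^n=e^{\epsilon u}\nu$. It satisfies
\[
 \Ric(\omega_u)=\theta+dd^c\psi-\epsilon\,dd^cu\geq-\epsilon\omega_u .
\]
Since $u(e^{\epsilon u}-1)\geq0$, we have $\int u\,\omega_u^n\geq\int u\,d\nu$. For $\alpha>0$, Jensen's inequality therefore gives
\[
 \alpha I(u)\leq\int_X\alpha(\sup u-u)\,d\nu\leq\Ent(\psi)+\log\int_Xe^{\alpha(\sup u-u)}\omega^n .
\]
For small $\alpha=\alpha(X,\omega)$ the last integral is uniformly bounded \cite{Tian}. Now apply Lemma~\ref{lem:diam}.
\end{proof}

We say that $X$ has property $(P_1)$, respectively $(P_2)$, if there is $N\geq1$ such that for every small $\epsilon>0$ some $(\theta+\epsilon\omega)$-psh function $\psi_\epsilon\leq0$ satisfies
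\[
 (P_1)\quad\int_Xe^{-(1-\epsilon)\psi_\epsilon}\omega^n\leq\epsilon^{-N},
 \qquad\qquad
 (P_2)\quad\int_Xe^{-2\psi_\epsilon}\omega^n\leq\epsilon^{-N}.
\]
Neither property depends on the K\"ahler form $\omega$, and $(P_2)$ implies $(P_1)$.

\begin{proposition}\label{prop:criterion}
Assume that $-K_X$ is nef.
\begin{enumerate}
\item Under $(P_1)$, the class $[\omega]$ contains a solution of \eqref{eq:ANR} for every $\eta>0$.
\item Under $(P_2)$, it contains for all small $\epsilon$ a solution of \eqref{eq:DPS} with $\diam^2\leq C\log(1/\epsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Proof of item (1):} Fix $0<\eta<1$ and a smooth $(\theta+\eta\omega)$-psh function $\chi\geq0$. For small $\tau$ and $\tau/\eta\leq\delta\leq\sqrt\tau$, put
\[
 \varphi_\delta=(1-\delta)\psi_\tau+\delta\chi,\qquad\Lambda(\delta)=\log\int_Xe^{-\varphi_\delta}\omega^n .
\]
Then $\varphi_\delta$ is $(\theta+2\delta\eta\,\omega)$-psh, and $e^{-\varphi_\delta}\in L^p$ for some $p>1$ because $\delta>\tau$. We have $-\sup\chi\leq\Lambda\leq N\log(1/\tau)$. Since $-\varphi_\delta\leq\chi-\psi_\tau$, differentiation under the integral gives
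\[
 \Ent(\varphi_\delta)\leq-\Lambda'(\delta)+\sup\chi .
\]
If $-\Lambda'(\delta)>3N/\delta$ on the whole interval, then
\[
 N\log\tfrac1\tau+\sup\chi\geq3N\bigl(\tfrac12\log\tfrac1\tau-\log\tfrac1\eta\bigr),
\]
which fails for small $\tau$. So some $\delta$ satisfies $-\delta\Lambda'(\delta)\leq3N$. For $\epsilon=2\delta\eta$ and $\tau$ small, we obtain $\epsilon(1+\Ent(\varphi_\delta))\leq7N\eta$. For small $\eta$, Lemma~\ref{lem:entropy} gives $\epsilon\diam^2\leq7CN\eta$. Here $C$ and $N$ do not depend on $\eta$.

\textbf{Proof of item (2):} By Jensen's inequality and $\psi_\epsilon\leq0$, we have $\Ent(\psi_\epsilon)\leq\log\int e^{-2\psi_\epsilon}\omega^n\leq N\log(1/\epsilon)$. Apply Lemma~\ref{lem:entropy}.
\end{proof}

\subsection{Gluing along a stratification}
We use Richberg's gluing \cite{Ric} in the following form.

\begin{lemma}\label{lem:glue}
Let $(U_\alpha)$ be a finite open cover of a compact K\"ahler manifold $(Y,\omega)$, and let $\gamma$ be a smooth real $(1,1)$-form. Let $u_\alpha$ be $\gamma$-psh on $U_\alpha$, with $u_\alpha\leq u_\beta+\tau$ on all overlaps. Then there is a $(\gamma+C\tau\omega)$-psh function $u$ on $Y$ with $u_\alpha\leq u\leq u_\alpha+3\tau$ on $U_\alpha$. The constant $C$ depends only on $\omega$ and the cover.
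\end{lemma}

\begin{proof}
Choose $\chi_\alpha\in C_c^\infty(U_\alpha)$ with $0\leq\chi_\alpha\leq1$, such that the interiors of the sets $\{\chi_\alpha=1\}$ cover $Y$. Let $u(x)$ be the maximum of $u_\alpha(x)+2\tau\chi_\alpha(x)$ over all $U_\alpha\ni x$. Near a point outside $\Supp\chi_\alpha$, the term of index $\alpha$ can be omitted. So $u$ is locally a maximum of finitely many $(\gamma+C\tau\omega)$-psh functions.
\end{proof}

Gluing metrics along a stratification goes back to P\u{a}un \cite{Paun98}. The next proposition is a quantitative version.

\begin{proposition}\label{prop:strat}
Let $L$ be a line bundle with a smooth metric $|\cdot|$ on a compact K\"ahler manifold $Y$, and let
\[
 Y=Z_0\supset Z_1\supset\dots\supset Z_{r+1}=\varnothing
\]
be closed analytic subsets. Suppose that there are $m>0$, a finite open cover $(U_\alpha)$, and sections $\sigma_j^\alpha\in H^0(U_\alpha,mL)$ for $0\leq j\leq r$, such that
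\begin{enumerate}
\item $|\sigma_j^\alpha|=|\sigma_j^\beta|$ on $Z_j\cap U_\alpha\cap U_\beta$,
\item $\sigma_j^\alpha$ has no zero on $(Z_j\setminus Z_{j+1})\cap U_\alpha$.
\end{enumerate}
Then $L$ has logarithmic depth.
\end{proposition}

\begin{proof}
Shrink the cover, so that the hypotheses hold on neighbourhoods of the sets $\overline U_\alpha$. By (2), the common zeros of $\sigma_0^\alpha,\dots,\sigma_{j-1}^\alpha$ lie in $Z_j$. Thus $\max_j|\sigma^\alpha_j|\geq c$ on $U_\alpha$. We may assume $Z_r\neq\varnothing$. The \L{}ojasiewicz inequality gives $\kappa>0$ with
\begin{equation}\label{eq:loj}
 d(x,Z_j)\leq C\max_{i<j}|\sigma_i^\alpha(x)|^\kappa\qquad(x\in U_\alpha,\ 1\leq j\leq r).
\end{equation}
Choose $b_r,\dots,b_1>0$ successively so that $\kappa b_j\geq1+\sum_{i>j}b_i$. Put $k_j=b_1+\dots+b_j$ and $k_0=0$. For small $\delta>0$ define
\[
 \Phi_\alpha=\max_{0\leq j\leq r}\delta^{k_j}|\sigma_j^\alpha| .
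\]
Then $c\,\delta^{k_r}\leq\Phi_\alpha\leq C$.

We claim that $\Phi_\beta\geq(1-C\delta)\Phi_\alpha$ on $U_\alpha\cap U_\beta$. Suppose that the maximum defining $\Phi_\alpha(x)$ is attained at the index $j$. If $j=0$, the claim follows from (1). If $j>0$, then $|\sigma_i^\alpha(x)|\leq C\delta^{b_j}$ for all $i<j$, so $d(x,Z_j)\leq C\delta^{\kappa b_j}$ by \eqref{eq:loj}. Applying (1) at a nearest point of $Z_j$, we get
\[
 \delta^{k_j}\bigl||\sigma_j^\alpha(x)|-|\sigma_j^\beta(x)|\bigr|\leq C\delta^{k_j+\kappa b_j}\leq C\delta^{k_r+1}\leq C\delta\,\Phi_\alpha(x).
\]
This proves the claim. The functions $\frac2m\log\Phi_\alpha$ are psh with respect to the curvature form of $L$. They lie between $-C\log(1/\delta)$ and $C$, and differ by at most $C\delta$. Lemma~\ref{lem:glue} finishes the proof.
\end{proof}

\subsection{Flat metrics on reducible varieties}\label{ss:flat}
Let $Z$ be a reduced projective variety, possibly reducible. A continuous metric on a $\Q$-line bundle over $Z$ is \emph{flat} if its pullback to a desingularization is smooth with zero curvature. The bundle is \emph{unitary} if it has a flat metric. We use the following elementary facts.

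Flat metrics pull back to flat metrics under morphisms. On a connected variety, two flat metrics on the same bundle differ by a constant factor. On an irreducible normal variety, a numerically trivial bundle is unitary: take a flat metric on a resolution, and observe that it is constant along the connected fibres.

If $Z$ is a simple normal crossing divisor in a manifold, then a flat metric locally admits a holomorphic frame of norm one. Indeed, near a point $x$, its weight on each branch is the real part of a holomorphic function which we normalize to be real at $x$. These functions agree on the intersections of the branches, so they define a holomorphic function on $Z$.

On a reducible variety, flat metrics on the components need not glue. The next lemma will be used to remove this obstruction.

\begin{lemma}\label{lem:graph}
Let $p:\mathcal G'\to\mathcal G$ be a morphism of finite graphs, surjective on vertices. Assume that for every vertex $v'$, each edge at $p(v')$ lifts to an edge at $v'$. Then $p^*:H^1(\mathcal G,\R)\to H^1(\mathcal G',\R)$ is injective.
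\end{lemma}

\begin{proof}
Lift a loop of $\mathcal G$ repeatedly, each time starting at the previous endpoint. Two endpoints eventually coincide, so a positive multiple of the loop lifts to a loop.
\end{proof}

\section{The rationally connected fibre}\label{sec:fibre}

In this section we prove Theorem~\ref{thm:fibre}. Throughout, $F$ and $G$ are as in that theorem, and \emph{we assume that $F$ is not of Calabi-Yau type}.

By Bertini's theorem, $-K_F$ is not semiample. Bauer-Peternell proved that its numerical dimension is then equal to $2$; see \cite[Section 2]{BP} and \cite[Section 1.1]{XieII}. Riemann-Roch gives $\chi(F,-K_F)=3$, and Kawamata-Viehweg vanishing gives $H^q(F,-K_F)=0$ for $q\geq2$. Hence $h^0(F,-K_F)\geq3$. A nef anticanonical bundle whose Iitaka dimension equals its numerical dimension is semiample \cite[Theorem 6.1]{Kaw}. Therefore $\kappa(F,-K_F)=1$.

Let $Y\to F$ be a $G$-equivariant log resolution of the base ideal of $|-K_F|$, and let $L$ be the pullback of $-K_F$. The moving part defines a fibration over a curve, which is rational since $F$ is rationally connected. Write it as $g:Y\to\PP^1$, with fibres $S_b=g^*(b)$, and let $S$ be a very general fibre. If $A$ is the fixed part, then
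\[
 L\sim A+kS,\qquad k\geq2 .
\]
Choose a nonempty finite $G$-invariant set $\Sigma\subset\PP^1$ such that $(Y,\Supp A)$ is log smooth over $\PP^1\setminus\Sigma$. This is possible because $G$ has a fixed point on $\PP^1$. After further equivariant blow-ups over $\Sigma$, the support $E$ of
\[
 D:=A+\frac{k}{|\Sigma|}\sum_{b\in\Sigma}S_b\sim_\Q L
\]
is a simple normal crossing divisor. Since $L$ is nef and $L^2\cdot D=L^3=0$,
\begin{equation}\label{eq:L2}
 L^2\cdot E_i=0\quad\text{for every component }E_i\text{ of }E .
\end{equation}
Let $H$ be the horizontal part of $E$, and put $\Gamma=H\cap S$. We have $H\neq0$, because a nef vertical divisor has numerical dimension at most one.

The following lemma describes the general fibre.

\begin{lemma}\label{lem:general}
The curve $\Gamma$ is connected, its dual graph is a tree, and $H^1(S,\R)\to H^1(\Gamma,\R)$ is injective.
\end{lemma}

\begin{proof}
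We first show that
\begin{equation}\label{eq:noform}
 H^0(S,K_S+\Gamma)=0 .
\end{equation}
Otherwise $g_*\cO_Y(K_{Y/\PP^1}+H)\neq0$. This sheaf is weakly positive \cite[Theorem 4.13]{Cam}, so it is a sum of line bundles of nonnegative degree. Hence there is a nonzero $3$-form $\Omega$ with at most simple poles along $H+S_1+S_2$, where $S_1,\dots,S_k$ are general fibres. Let $\Delta\in|-K_F|$ be the divisor whose pullback is $A+S_1+\dots+S_k$. On $F$, the divisor $\operatorname{div}\Omega+\Delta$ is effective and linearly trivial, hence zero. The crepant pullback of $\Delta$ to $Y$ is thus $-\operatorname{div}_Y\Omega\leq H+S_1+S_2$. So $(F,\Delta)$ is log canonical, contrary to our assumption.

Next, $\kappa(S,L|_S)=0$. Otherwise $\kappa(mL+jS)\geq2$ for some $m,j>0$. This is impossible, because $L-S$ is linearly equivalent to an effective divisor and $\kappa(L)=1$.

Let $\Gamma'$ be a connected component of $\Gamma$, and let $D'$ be the part of $D|_S$ supported on it. Since $L|_S$ is nef of square zero, $D'$ has degree zero on each of its components. If $H^1(S,\R)\to H^1(\Gamma',\R)$ is not injective, there is a connected \'etale triple cover of $S$ on which $D'$ splits into three disjoint copies. They are numerically proportional by the Hodge index theorem. On a projective manifold, three disjoint connected effective divisors with proportional classes are multiples of fibres of a morphism to a curve \cite[Theorem 2.1]{Tot}. This contradicts $\kappa(S,L|_S)=0$. So the restriction is injective for every $\Gamma'$.

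By \eqref{eq:noform} and Serre duality, $H^1(S,\cO_S)\to H^1(\Gamma,\cO_\Gamma)$ is surjective. Thus $\Pic^0(\Gamma)$ is a quotient of $\Pic^0(S)$. In particular it is compact, so the dual graph of $\Gamma$ has no cycle, and $b_1(\Gamma)\leq b_1(S)$. If $\Gamma$ had two connected components, the injectivity above would force $b_1(S)=0$. The two corresponding parts of $D|_S$ would then have linearly equivalent positive multiples, again contradicting $\kappa(S,L|_S)=0$.
\end{proof}

We now modify $Y$ over $\Sigma$. Let $a_i>0$ and $m_i\geq0$ be the coefficients of $E_i$ in $D$ and in $\sum_{b\in\Sigma}S_b$. Call $a_i/m_i\in(0,\infty]$ the \emph{level} of $E_i$. The two divisors define piecewise linear functions $a$ and $m$ on the cone complex of the toroidal embedding $Y\setminus E\subset Y$. Cut this complex along $a=tm$ for each finite level $t$. No new level appears. Then triangulate by star subdivisions at the existing rays. By \cite{KKMS}, this gives a projective toroidal modification. It is $G$-equivariant, and it is an isomorphism over $\PP^1\setminus\Sigma$.

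We keep the same notation on the new model. Now $Y$ has simplicial toric singularities, and the $E_i$ are normal and $\Q$-Cartier. A curve lies on at most two of them, and a point on at most three. Equation \eqref{eq:L2} still holds. Moreover,
\begin{equation}\label{eq:levels}
 \text{if $E_i$ meets $E_j$, their levels are equal or consecutive.}
\end{equation}
Let $\cD$ be the dual complex of $E$. Its vertices are the components, its edges are the irreducible double curves, and its triangles are the triple points.

\begin{lemma}\label{lem:horizontal}
The following hold:
\begin{enumerate}
\item there is a rational number $d\geq0$ such that $(L-dS)|_H$ is unitary,
\item $H^1(\cD,\R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of item (1):} A vertical double curve or a triple point of $H$ would lie over $\Sigma$, hence on too many components of $E$. So the dual complex $\cD_H$ of $H$ is a graph whose edges are horizontal curves. An irreducible horizontal curve in a component $H_i$ meets every component of $H_i\cap S$, as one sees from the Stein factorization of $H_i\to\PP^1$. Thus Lemma~\ref{lem:graph} applies to the map from the dual graph of $\Gamma$ to $\cD_H$, and $\cD_H$ is a tree.

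On $H_i$, the nef classes $L$ and $S$ have square zero and are orthogonal. By the Hodge index theorem, $L|_{H_i}\equiv d_iS|_{H_i}$. Intersecting with the double curves shows that all $d_i$ are equal to one number $d$. Choose a flat metric on each $(L-dS)|_{H_i}$. These metrics have constant ratios on the double curves. As $\cD_H$ is a tree, they glue after rescaling.

\textbf{Proof of item (2):} A cocycle on $\cD$ defines an $\R$-torsor on $E$ which is trivial on every component. Its class $c\in H^1(E,\R)$ vanishes exactly when the cocycle is a coboundary. Since $\cD_H$ is a tree, $c|_H=0$.

Let $b\in\Sigma$, and let $\Delta_b$ be a small disc around $b$. Both $g^{-1}(\Delta_b)$ and $E\cap g^{-1}(\Delta_b)$ retract onto $S_b$. So the restriction of $c$ to the latter extends to a class $\tilde c$ on $g^{-1}(\Delta_b)$. Take the very general fibre $S$ over $\Delta_b$. Then $\tilde c|_\Gamma=0$, so $\tilde c|_S=0$ by Lemma~\ref{lem:general}. Over the punctured disc, $\tilde c$ is therefore pulled back from the base. It vanishes on a small loop around a component of $S_b$, and this loop has nonzero winding number in the base. So $\tilde c$ vanishes over the punctured disc. Since $Y$ is normal, $\tilde c=0$, and $c|_{S_b}=0$.

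The general fibre of $H\to\PP^1$ is connected and all components of $H$ are horizontal. Hence $H\cap S_b$ is connected. The Mayer-Vietoris sequence now gives $c=0$.
\end{proof}

A \emph{block} is a connected component of the union of all $E_i$ of one level. The only block of level $\infty$ is $H$. Let $V$ be a block of finite level $t$, lying over $b$. Near $S_b$ write
\[
 L\sim_\Q D-tS_b=G_V^+-G_V^-,
\]
where $G_V^+$ and $G_V^-$ are effective, and are supported exactly on the components of level greater than $t$ and less than $t$ respectively. By \eqref{eq:levels} their supports are disjoint. Put $\Gamma_V^\pm=V\cap\Supp G_V^\pm$.

In the following proposition, we carry the unitarity on $H$ into the singular fibres, one level at a time.

\begin{proposition}\label{prop:blocks}
For every block $V$ of finite level,
\begin{enumerate}
\item the curve $\Gamma_V^+$ is nonempty and connected,
\item $L$ is unitary on $\Gamma_V^+$ and on $\Gamma_V^-$,
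\item there is a rational number $\lambda\in[0,1]$ such that $(G_V^--\lambda G_V^+)|_V$ is unitary.
\end{enumerate}
\end{proposition}

\begin{proof}
We use descending induction on the level $t$, and drop the subscript $V$. By induction, the union $E_{>t}$ of the components of level greater than $t$ is connected.

\textbf{Step 1: the curve $\Gamma^+$.} Let $W$ be a component of $V$, or a double curve between two components of $V$. Then $G^\pm|_W$ are effective and their difference is nef. So if $W$ meets $\Gamma^-$, it also meets $\Gamma^+$. Call $W$ \emph{active} if it meets $\Gamma^+$. Since $E$ is connected and $V\neq E$, it follows that $\Gamma^+\neq\varnothing$.

Let $\Gamma'$ be a connected component of $\Gamma^+$. Give the value $1$ to the edges of $\cD$ contained in $\Gamma'$, oriented away from $V$, and the value $0$ to all other edges. By \eqref{eq:levels}, a triangle which contains one such edge contains exactly two, and this cochain is a cocycle. By Lemma~\ref{lem:horizontal} it is the coboundary of a function on the vertices. This function is constant on $V$ and constant on $E_{>t}$. So every edge from $V$ to $E_{>t}$ has value $1$, that is, $\Gamma'=\Gamma^+$. This proves (1).

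It follows that $\Gamma^+$ lies in a unique block of higher level, which we call the \emph{parent} of $V$. If the parent is $H$, then $L|_{\Gamma^+}$ is unitary by Lemma~\ref{lem:horizontal}. If it is a block $V'$ of finite level, then $\Gamma^+\subset\Gamma_{V'}^-$, and $L|_{\Gamma^+}$ is unitary by induction.

\textbf{Step 2: the number $\lambda$.} Let $W$ be an active component. By \eqref{eq:L2} and Step 1,
\[
 L\cdot G^-\cdot W=L\cdot G^+\cdot W=0 .
\]
So $L$ has degree zero on every curve in $\Gamma^\pm\cap W$. Since $L|_W\equiv(G^+-G^-)|_W$ and the two supports are disjoint, every connected part of $G^+|_W$ or $G^-|_W$ has degree zero on its own components. These parts are thus nef of square zero and mutually orthogonal. By the Hodge index theorem,
\begin{equation}\label{eq:prop}
 \text{all connected parts of $G^\pm|_W$ are numerically proportional.}
\end{equation}
In particular $G^-|_W\equiv\lambda_WG^+|_W$, with $0\leq\lambda_W\leq1$ because $L$ is nef. Two components joined by an active double curve have the same $\lambda_W$. For the components which are not active, put $\lambda_W=0$.

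Let $\cD_V\subset\cD$ be the dual complex of $V$. If a triangle of $\cD$ has exactly two vertices in $\cD_V$, then the edge between them is active. Consequently,
\begin{equation}\label{eq:extend}
 \begin{gathered}
 \text{a cocycle on $\cD_V$ which vanishes on the active edges}\\
 \text{extends by zero to a cocycle on $\cD$.}
 \end{gathered}
\end{equation}
Apply this to the coboundary of $W\mapsto\lambda_W$. By Lemma~\ref{lem:horizontal}, the extension is the coboundary of a function $\phi$ on the vertices of $\cD$. The function $\phi$ is constant on $E_{>t}$. It takes the same value on each active component, since such a component is joined to $E_{>t}$ by an edge outside $\cD_V$. But $\lambda_W-\phi(W)$ is constant on $V$. So $\lambda_W$ has one value $\lambda$ on all active components. Hence
\[
 P:=(G^--\lambda G^+)|_V
\]
is numerically trivial on every component of $V$.

\textbf{Step 3: unitarity.} Choose a flat metric $h_W$ on $P|_W$ for each component $W$. The constants $\log(h_W/h_{W'})$ on the double curves form a cocycle $c$ on $\cD_V$.

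Let $\mathcal G$ be the graph of active components and active double curves. Let $\mathcal G'$ be the graph whose vertices over $W$ are the connected components of $\Gamma^+\cap W$, and whose edges over an active double curve $R$ are the points of $\Gamma^+\cap R$. By \eqref{eq:prop}, every connected component of $\Gamma^+\cap W$ meets every active double curve in $W$. So Lemma~\ref{lem:graph} applies to $\mathcal G'\to\mathcal G$.

By Step 1, the bundle $P|_{\Gamma^+}=-\lambda L|_{\Gamma^+}$ has a flat metric $h$. The function $\log(h_W/h)$ is constant on each connected component of $\Gamma^+\cap W$. Thus the pullback of $c$ to $\mathcal G'$ is a coboundary, and so is $c|_{\mathcal G}$. After rescaling the $h_W$, we may assume that $c$ vanishes on the active edges. By \eqref{eq:extend} and Lemma~\ref{lem:horizontal}, $c$ is a coboundary. So $P$ is unitary, which proves (3). Finally $L|_{\Gamma^-}=-P|_{\Gamma^-}$ is unitary, which completes the proof of (2).
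\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
To each block $B$ we attach an effective $\Q$-Cartier divisor $N_B$, defined near $B$, by
\[
 N_H=\frac{d}{|\Sigma|}\sum_{b\in\Sigma}S_b,\qquad
 N_V=\frac{1-\lambda}{1+\lambda}\,(G_V^++G_V^-).
\]
Near $V$ we have $L-N_V\sim_\Q-\frac{2}{1+\lambda}(G_V^--\lambda G_V^+)$. By Lemma~\ref{lem:horizontal} and Proposition~\ref{prop:blocks}, $(L-N_B)|_B$ is therefore unitary for every block. Fix a flat metric on it. Call $B$ \emph{null} if $N_B=0$. If $B$ is not null, then near $B$ the support of $N_B$ is the union of the other blocks.

Let $T$ be the union of the null blocks and of all the curves $\Gamma_V^+$. We claim that $L|_T$ is unitary. The parent relation makes the set of blocks a tree with root $H$. Two distinct blocks meet only if one is the parent of the other. The intersections are the curves $\Gamma_V^+$, which are connected and pairwise disjoint. The bundle $L$ is unitary on each of these curves and on each null block. Starting from the root, we can thus rescale the flat metrics one after another so that they glue. This proves the claim.

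The blocks and $T$ are $G$-invariant. By functorial principalization \cite{Kol}, there is a composition $\mu:F'\to F$ of blow-ups with smooth $G$-invariant centres which factors through a morphism $\pi:F'\to Y$, such that the reduced inverse images of $E$, of $T$ and of the blocks are simple normal crossing divisors. Put
\[
 Z_0=F',\qquad Z_1=\pi^{-1}(E),\qquad Z_2=\pi^{-1}(T),\qquad Z_3=\varnothing .
\]
Take $m$ sufficiently divisible. Near each point $x\in F'$ we define three sections of $m\pi^*L$, using the frames of Section~\ref{ss:flat}.

Let $\sigma_0$ be the global section with divisor $m\pi^*D$. For a block $B\ni\pi(x)$, let $s_B$ be the canonical section of $m\pi^*N_B$. Let $e_B$ be a local holomorphic section of $m\pi^*(L-N_B)$ whose flat norm along $\pi^{-1}(B)$ is one. Put
\[
 \sigma_1=\sum_{B\ni\pi(x),\ B\text{ not null}}s_B\otimes e_B .
\]
Along $\pi^{-1}(B)$, all terms of index different from $B$ vanish. So the norm of $\sigma_1$ on $Z_1$ does not depend on the choices, and its zero set in $Z_1$ is $Z_2$. Finally, let $\sigma_2$ be a local holomorphic section whose flat norm along $Z_2$ is one.

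These sections satisfy the hypotheses of Proposition~\ref{prop:strat}. Hence $\pi^*L=\mu^*(-K_F)$ has logarithmic depth.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with flat bundles of a special form. Let $F$ be a rationally connected projective manifold, and let $G=(\C^*)^a\times\C^b$ be an algebraic subgroup of $\Aut(F)$. Put $G_0=(S^1)^a\times\C^b$. Let $B$ be a compact K\"ahler manifold with trivial canonical bundle and universal cover $\widetilde B$, and consider
\begin{equation}\label{eq:flat}
 X=(\widetilde B\times F)/\pi_1(B),\qquad\text{with monodromy }\pi_1(B)\to G_0 .
\end{equation}

\begin{proposition}\label{prop:bundle}
Assume that the manifold $X$ in \eqref{eq:flat} is K\"ahler.
\begin{enumerate}
\item If $F$ is of Calabi-Yau type, then $X$ has property $(P_1)$.
\item If $\mu^*(-K_F)$ has logarithmic depth for a composition $\mu:F'\to F$ of blow-ups with smooth $G$-invariant centres, then $X$ has property $(P_2)$.
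\end{enumerate}
\end{proposition}

\begin{proof}
Cover $X$ by finitely many flat charts $U_\alpha\times F$, each relatively compact in a larger one, so that the transition maps take values in a finite set $Q\subset G_0$. Since $K_B$ is trivial, $-K_X$ is obtained by gluing copies of $-K_F$ with the same maps.

\textbf{Proof of item (1):} Choose $m$ such that $(F,\frac1m\Delta)$ is log canonical for some $\Delta\in|-mK_F|$. Choose a basis $s_1,\dots,s_l$ of $H^0(F,-mK_F)$ in which $G$ is triangular:
\[
 h^*s_j=\chi_j(h)s_j+\sum_{i<j}h_{ij}s_i .
\]
We have $|\chi_j|=1$ on $G_0$. In the basis $(\tau^js_j)$, every $h\in Q$ is therefore a unitary matrix up to an error $O(\tau)$. On $U_\alpha\times F$ put
\[
 u_\alpha=\frac1m\log\sum_j\tau^{2j}|s_j|^2,
\]
where the norm is induced by $\omega$ on $-mK_X$. These functions are $\theta$-psh, bounded above, and satisfy $u_\alpha\leq u_\beta+C\tau$. A computation on a log resolution of $\Delta$ gives
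\[
 \int_{U_\alpha\times F}e^{-(1-\tau)u_\alpha}\omega^n\leq C\,\tau^{-2l/m-\dim F}.
\]
Lemma~\ref{lem:glue} now yields $(P_1)$, with $\epsilon=C\tau$.

\textbf{Proof of item (2):} Put $L=\mu^*(-K_F)$. We write metrics on $L$ additively as weights. Fix a smooth weight $\phi_0$ and a K\"ahler form $\omega_0$ on $F'$. For $h\in G_0$, let $|h|$ be the norm of its component in $\C^b$. There is $N$ such that
\begin{equation}\label{eq:poly}
 h^*\omega_0\leq C(1+|h|)^N\omega_0,\qquad|h^*\phi_0-\phi_0|\leq C\log(2+|h|).
\end{equation}
To see this, write $L$ as a difference of two very ample $G$-linearized bundles and use Fubini-Study metrics. On their spaces of sections, $h$ and $h^{-1}$ act by matrices of polynomial growth.

For large $R$, the hypothesis gives a weight $\phi$ on $L$ with
\[
 dd^c\phi\geq-R^{-N-1}\omega_0,\qquad|\phi-\phi_0|\leq C\log R .
\]
Let $\bar\phi$ be the average of $h^*\phi$ over the box $(S^1)^a\times[-R,R]^{2b}\subset G_0$. By \eqref{eq:poly},
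\[
 dd^c\bar\phi\geq-CR^{-1}\omega_0,\qquad|\bar\phi-\phi_0|\leq C\log R .
\]
Translation by an element of $Q$ changes the box by a set of relative measure $O(1/R)$. Hence
\[
 |h^*\bar\phi-\bar\phi|\leq CR^{-1}\log R\qquad(h\in Q).
\]
Let $X'$ be the flat bundle with fibre $F'$ and the same monodromy. The induced map $\mu:X'\to X$ is a composition of blow-ups with smooth centres, so $X'$ is K\"ahler. Apply Lemma~\ref{lem:glue} to the copies of $\bar\phi$ on the charts $U_\alpha\times F'$. We find that $\mu^*(-K_X)$ has logarithmic depth.

There are a K\"ahler form $\omega'$ on $X'$ and an $\omega$-psh function $w\leq0$ on $X$ with $\mu^*(\omega+dd^cw)\geq\omega'$. Let $\psi'$ be $(\mu^*\theta+\epsilon\omega')$-psh with $-C\log(1/\epsilon)\leq\psi'\leq0$. Then $\psi'+\epsilon\mu^*w$ is $\mu^*(\theta+\epsilon\omega)$-psh, so it descends to a $(\theta+\epsilon\omega)$-psh function $\psi_\epsilon\leq0$ on $X$. For small $\epsilon$, the integral of $e^{-2\epsilon w}$ is bounded. This gives $(P_2)$.
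\end{proof}

The general case reduces to Proposition~\ref{prop:bundle} by a finite \'etale cover.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Properties $(P_1)$ and $(P_2)$ descend along finite \'etale Galois covers: replace $\psi_\epsilon$ by the maximum of its conjugates. They also pass from $X\times\PP^j$ to $X$, by restriction to a slice chosen with Fubini's theorem. Moreover, $F\times\PP^j$ is of Calabi-Yau type if and only if $F$ is. So if $\dim F\leq3$, we may assume $\dim F=3$.

We use the structure theorem of \cite{MWWZ}, due to \cite{CH} in the projective case. It states that $X=(\widetilde B\times F)/\pi_1(B)$, where $B$ is a compact K\"ahler manifold with $c_1(B)=0$ and $\pi_1(B)$ acts on $F$ through a representation $\rho$. The image of $\rho$ preserves the class of $\omega|_F$. Hence a subgroup of finite index maps into $\Aut^0(F)$ \cite{Lie}. This is a linear algebraic group, because $F$ is rationally connected.

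By the Beauville-Bogomolov theorem \cite{Bea}, after a finite \'etale Galois cover we may assume that $B=(\C^q/\Lambda)\times B_0$, where $B_0$ is simply connected with trivial canonical bundle. We may also assume that the Zariski closure $G$ of $\rho(\Lambda)$ is connected. As $G$ is commutative, $G=(\C^*)^a\times\C^b$.

Let $\rho_1,\dots,\rho_a$ be the components of $\rho$ in $\C^*$. Choose complex linear forms $\ell_j$ on $\C^q$ with $\operatorname{Re}\ell_j=\log|\rho_j|$ on $\Lambda$. The change of coordinates
\[
 (z,y,x)\longmapsto\bigl(z,y,(e^{-\ell_1(z)},\dots,e^{-\ell_a(z)})\cdot x\bigr)
\]
on $\C^q\times B_0\times F$ replaces $\rho$ by a representation with values in $G_0$. So $X$ has the form \eqref{eq:flat}.

If $F$ is of Calabi-Yau type, Proposition~\ref{prop:bundle} gives $(P_1)$. If $-K_F$ is semiample, it has logarithmic depth, and we get $(P_2)$. If $\dim F=3$ and $F$ is not of Calabi-Yau type, Theorem~\ref{thm:fibre} and Proposition~\ref{prop:bundle} again give $(P_2)$. The theorem now follows from Proposition~\ref{prop:criterion}.
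\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
If $-K_X$ is nef, then $\dim F\leq3$ and Theorem~\ref{thm:main} applies. Conversely, let $\omega'\in[\omega]$ satisfy \eqref{eq:ANR} with $\eta\leq1$. Its volume is fixed, so Bishop's inequality gives $\diam(X,\omega')\geq c$. Hence $\Ric(\omega')\geq-c^{-2}\eta\,\omega'$. Letting $\eta\to0$ shows that $-K_X$ is nef.
\end{proof}

\end{document}
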